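\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathsf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Optimal convergence rates for Markov chains in Wasserstein distance
under generalized drift and contraction conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Markov chain on a Polish space that satisfies drift and
contraction conditions with state-dependent parameters. We sharpen the
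geometric convergence bound of Qin and Hobert, and prove that the resulting
rate is the best that these conditions imply. Optimality holds for the
truncated Wasserstein distance under an arbitrary drift condition, and for the
untruncated distance under any geometric drift condition that is affine or
concave. No Feller property is needed for the stationary distribution to
exist. Under the standard drift condition we also locate the threshold on the
contraction parameter beyond which convergence can fail. The admissible
parameters include unbounded ones, for which we obtain subgeometric rates,
with the exact exponent under a growth condition.
\end{abstract}

\section{Introduction}

A common way to prove that a Markov chain converges in Wasserstein distance is
to combine two one-step estimates. A drift condition controls the expected
value of a Lyapunov function~$V$, and a contraction condition controls the
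factor $\Gamma(x,y)$ by which the distance between two coupled copies of the
chain changes. Versions of this argument appear in \citet{hms},
\citet{butkovsky}, \citet{dm} and \citet{douc}. \citet{qh} allow both
estimates to vary over the state space. For a transition kernel~$P$ and
$r\in(0,1)$, their main theorem bounds the convergence rate by
\begin{equation}\label{eq:qh}
\sup_{x,y}\ \Gamma(x,y)^r
\left[\frac{PV(x)+PV(y)+1}{V(x)+V(y)+1}\right]^{1-r},
\end{equation}
provided that this number is less than one. The present article determines the
best rate that can be extracted from the same information, and studies what
happens when no geometric rate can be extracted.

Later work has not, to our knowledge, settled these questions. \citet{dg}
develop a general contraction theory with the weights $1+t[V(x)+V(y)]$, in the
case $\Gamma\le1$, and do not aim for optimal rates. \citet{qbg}, extending
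\citet{steinsaltz}, obtain geometric and subgeometric bounds from different
information, namely the joint law of the next state and the local Lipschitz
constant of a random map. Optimal rates have been studied in total variation.
\citet{qhlim} define the optimal bound as the rate of the slowest chain with
given drift and minorization parameters, and estimate it. \citet{bk} compute
it exactly when $PV$ is bounded. We use the same notion of optimality.

Our bound replaces the weight $V(x)+V(y)+1$ in~\eqref{eq:qh} by
$u(V(x),V(y))$, where $u$ is concave. It can succeed when~\eqref{eq:qh} fails
for every choice of~$V$. The bound itself follows quickly from known
arguments, and the main point is its converse: after optimization over $r$
and~$u$, it equals the worst-case rate, even among chains on finite metric
spaces. Under the standard drift condition, we then show that contraction on
logarithmic average suffices for convergence. This allows $\Gamma$ to grow
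exponentially in~$V$, whereas~\eqref{eq:qh} typically requires $\Gamma$ to be
bounded.

Section~\ref{sec:main} states the results. The geometric ones are proved in
Section~\ref{sec:proofs}, and Section~\ref{sec:examples} contains two
examples. The upper and lower bounds outside the geometric range are proved in
Appendices~\ref{app:upper} and~\ref{app:lower}.

\section{Optimal Bounds from Drift and Contraction}\label{sec:main}

Let $(\X,\varrho)$ be a Polish metric space, $P$ a Markov transition kernel on
it, and $\psi:\X\times\X\to[0,\infty)$ a lower semi-continuous cost function.
Write $W_\psi(\mu,\nu)$ for the infimum of $\int\psi\,\mathrm d\upsilon$ over
couplings $\upsilon$ of $\mu$ and~$\nu$. Put $\bar\psi=\psi\wedge1$ and
$\bar\varrho=\varrho\wedge1$. When $P$ has a unique stationary
distribution~$\varpi$, its convergence rate is
\[
\rho_*(P,\psi)=\sup_{x\in\X}\ \limsup_{n\to\infty}
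W_\psi(\delta_xP^n,\varpi)^{1/n}.
\]
We begin with the standard conditions, for which the answer is explicit.
\begin{enumerate}
\item[$(A1)$] For a measurable $V:\X\to[0,\infty)$ and constants $a,L>0$ and
$\eta\in[0,1)$, we have $PV\le\eta V+L$ and
\begin{equation}\label{eq:dom}
\psi(x,y)\le a[V(x)+V(y)+1],\qquad x,y\in\X.
\end{equation}
We write $s_*=2L/(1-\eta)$.
\item[$(A2)$] For constants $\gamma\in(0,1)$, $K\ge\gamma$ and $d>s_*$, the
distance $W_\psi(\delta_xP,\delta_yP)$ is at most $\gamma\psi(x,y)$ when
$V(x)+V(y)<d$, and at most $K\psi(x,y)$ otherwise.
\end{enumerate}

\begin{corollary}\label{cor:standard}
Fix $a,\eta,L,\gamma,K,d$, and consider all chains, on all Polish metric
spaces, that satisfy $(A1)$ and $(A2)$ with $\psi=\varrho$. If
\begin{equation}\label{eq:threshold}
\gamma^{\,d-s_*}K^{s_*}<1,
\end{equation}
then each has a unique stationary distribution, and
\[
\sup_P\rho_*(P,\varrho)=\inf_{\theta>0}\lambda_\theta^{1/(1+\theta)}<1,
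\]
where $\lambda_\theta$ is the largest eigenvalue of
\[
M_\theta=\begin{pmatrix}\gamma^\theta&0\\0&K^\theta\end{pmatrix}
\begin{pmatrix}1-2L/d&2L/d\\1-\eta-2L/d&\eta+2L/d\end{pmatrix}.
\]
If~\eqref{eq:threshold} fails, there are such chains with rates arbitrarily
close to one.
\end{corollary}

We turn to the generalized conditions of \citet{qh}.
\begin{enumerate}
\item[$(B1)$] There are measurable $V,F:\X\to[0,\infty)$ and $a>0$ such that
$PV\le F$ and~\eqref{eq:dom} holds.
\item[$(B2)$] There is a measurable $\Gamma:\X\times\X\to[0,\infty)$ such that
$W_\psi(\delta_xP,\delta_yP)\le\Gamma(x,y)\psi(x,y)$ for all $x,y$.
\end{enumerate}
One may take $F=PV$. For $z=(x,y)$, write $\bV(z)=(V(x),V(y))$ and
$\bF(z)=(F(x),F(y))$, and let $|\cdot|$ denote the sum of the two coordinates.
Let $\mathcal U$ be the set of concave functions
$u:[0,\infty)^2\to[1,\infty)$. Define
\[
\rho(r,u)=\sup_{z\in\X\times\X}\Gamma(z)^r
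\left[\frac{u(\bF(z))}{u(\bV(z))}\right]^{1-r},
\qquad
\rho^\dagger=1\wedge\inf_{r\in(0,1),\,u\in\mathcal U}\rho(r,u).
\]

To formulate optimality, call a kernel $P'$ on a Polish metric space
$(\X',\varrho')$ \emph{compatible} with $(a,V,F,\Gamma)$ if, for some map
$\iota:\X'\to\X$, it satisfies $(B1)$ and $(B2)$ with cost~$\varrho'$,
constant~$a$, and functions $V\circ\iota$, $F\circ\iota$ and
$\Gamma(\iota(\cdot),\iota(\cdot))$. Any rate bound that uses only the values
taken by the drift and contraction parameters must hold for all compatible
kernels.

\begin{theorem}\label{thm:main}
In (i) and (ii), assume $(B1)$ and $(B2)$, and let $r\in(0,1)$ and
$u\in\mathcal U$ satisfy $\rho(r,u)<1$.
\begin{enumerate}
\item[(i)] For all $x,y\in\X$ and $n\ge0$,
\[
W_{\bar\psi}(\delta_xP^n,\delta_yP^n)\le
\psi(x,y)^r\,u(V(x),V(y))^{1-r}\rho(r,u)^n.
\]
If $\psi\le a'u(\bV)$ for a constant $a'$, then, whenever
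$\mu V+\nu V<\infty$,
\[
W_\psi(\mu P^n,\nu P^n)\le a'\,u(\mu V,\nu V)\,\rho(r,u)^n.
\]
\item[(ii)] If $\psi=\varrho^p$ with $p\ge1$, then $P$ has a unique stationary
distribution, and $\rho_*(P,\bar\psi)\le\rho(r,u)$. If also
$\psi\le a'u(\bV)$, then $\rho_*(P,\psi)\le\rho(r,u)$.
\item[(iii)] Let $a>0$, let $V,F$ be any non-negative functions on $\X$ with
$V(o)=0<F(o)$ for some $o\in\X$, and let $\Gamma$ be positive and symmetric.
For each $\rho<\rho^\dagger$, there is a compatible kernel $P'$ on a finite
metric space, with a unique stationary distribution, such that
$\rho_*(P',\bar\varrho')=\rho_*(P',\varrho')>\rho$.
\end{enumerate}
Thus, in the setting of (iii), if $\rho^\dagger<1$ then $\rho^\dagger$ is the
supremum of $\rho_*(P',\bar\varrho')$ over all compatible kernels. If
$\rho^\dagger=1$, no rate below one is valid for all of them.
\end{theorem}

\begin{remark}
The choice $u(v,w)=v+w+1$ in (i) gives the main theorem of \citet{qh}. They
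obtain a stationary distribution under an additional Feller or Lipschitz
hypothesis, which (ii) removes when $\psi=\varrho^p$. Neither semi-continuity
of~$V$ nor boundedness of $(P^nV(x))_n$ is assumed.
\end{remark}

The next result removes the truncation of the cost. Let
\[
\rho_\infty(r)=\limsup_{|\bV(z)|\to\infty}
\Gamma(z)^r\big(|\bF(z)|/|\bV(z)|\big)^{1-r},
\]
with $\rho_\infty(r)=0$ if $V$ is bounded.

\begin{proposition}\label{pro:unbounded}
Suppose that $F$ is bounded on the sublevel sets of~$V$. For each
$\rho>\rho(r,u)\vee\rho_\infty(r)$, there is $u'\in\mathcal U$ such that
$\rho(r,u')<\rho$ and~\eqref{eq:dom} implies $\psi\le a'u'(\bV)$ for some~$a'$.

If $\Gamma$ is symmetric and $F=f\circ V$, where $f:[0,\infty)\to[0,\infty)$
is concave and $\lim_{v\to\infty}f(v)/v\le1$, then
$\rho_\infty(r)\le\rho(r,u)$ for all $r$ and~$u$. In this case the conclusion
of Theorem~\ref{thm:main} about $\rho^\dagger$ also holds with $\varrho'$ in
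place of~$\bar\varrho'$.
\end{proposition}

Under the affine drift condition $(A1)$, the relevant hypothesis on $\Gamma$
is the following.
\begin{enumerate}
\item[$(B3^*)$] There are $\beta\ge0$ and $c>0$ such that
$\Gamma(x,y)\le\exp\{\beta[V(x)+V(y)-s_*]-c\}$ for all $x,y$.
\end{enumerate}

\begin{proposition}\label{pro:affine}
Let $F=\eta V+L$ with $\eta\in[0,1)$ and $L>0$, and let $\Gamma$ be symmetric.
The infimum defining $\rho^\dagger$ may be restricted to $u(v,w)=1+t(v+w)$,
$t\ge0$. If $\Gamma$ is bounded and $(B3^*)$ holds, then $\rho^\dagger<1$.
Conversely, $\rho^\dagger<1$ implies $(B3^*)$ and, when $\eta>0$, that
$\Gamma$ is bounded.
\end{proposition}

So when only an affine drift inequality is known, the familiar device of
rescaling $V$ \citep{hm,qh} already gives the optimal geometric rate, and what
is new is the proof that it does. In this case the improvement lies in the
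range of~$\Gamma$: boundedness is not needed for convergence.

\begin{theorem}\label{thm:poly}
Assume $(A1)$, $(B2)$ and $(B3^*)$ with $\psi=\varrho$. Then $P$ has a unique
stationary distribution~$\varpi$. For $0<q<c/(c+\beta s_*)$, there is a
constant $C$, depending only on $a,\eta,L,\beta,c,q$, such that
\[
W_{\bar\varrho}(\delta_xP^n,\varpi)\le C\,[1+V(x)]\,n^{-q},
\qquad x\in\X,\ n\ge1.
\]
\end{theorem}

To see that $(B3^*)$ is the right condition, let $g:[0,\infty)\to\mathbb R$ be
non-decreasing. Fix $\eta\in(0,1)$ and $L>0$, and let $\mathcal M_g$ be the
class of chains that satisfy $(A1)$ and $(B2)$ with $\psi=\varrho$ and
$\Gamma(x,y)=\exp g(V(x)+V(y))$. Let $\hat g$ be the least concave majorant
of~$g$, possibly infinite, and put $c=-\hat g(s_*)$. If $c>0$, a supporting
line to $\hat g$ at $s_*$ gives $(B3^*)$ with this~$c$. This is a worst-case
form of contraction on logarithmic average \citep[see][]{df}. For $c>0$,
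define
\[
H(t)=\frac1{\log(1/\eta)}\int_0^t[g(e^w)\vee1]\,\mathrm dw,
\qquad m_n=H^{-1}(cn).
\]

\begin{theorem}\label{thm:profile}
\leavevmode
\begin{enumerate}
\item[(i)] If $c<0$, some chain in $\mathcal M_g$ has more than one stationary
distribution.
\item[(ii)] If $c>0$ and $g$ is unbounded, then for each $\eps>0$ there are a
chain in $\mathcal M_g$ and a state $x$ such that
$W_{\bar\varrho}(\delta_xP^n,\varpi)\ge e^{-(1+\eps)m_n}$ for all large~$n$.
\item[(iii)] If, in addition, $\log g(s)/\log s\to\alpha\in[0,1)$ as
$s\to\infty$, then for every chain in $\mathcal M_g$ and every~$x$,
\[
W_{\bar\varrho}(\delta_xP^n,\varpi)\le e^{-(1-o(1))m_n}.
\]
\end{enumerate}
\end{theorem}

For instance, if $c>0$ and $\Gamma$ grows like $[V(x)+V(y)]^k$, the optimal
exponent is $m_n\sim\sqrt{2cn\log(1/\eta)/k}$. If $g(s)$ is of order
$s^\alpha$ with $0<\alpha<1$, the optimal rate is $n^{-1/\alpha+o(1)}$.

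\begin{remark}
Some cases are not settled here. For an unbounded cost and a general~$F$ as in
the first part of Proposition~\ref{pro:unbounded}, we only place the optimal
untruncated rate between $\rho^\dagger$ and
$\inf_{r,u}[\rho(r,u)\vee\rho_\infty(r)]$. We do not classify the boundary case
$c=0$. When $\beta>0$, Theorem~\ref{thm:profile}(ii) shows that the rate in
Theorem~\ref{thm:poly} cannot in general be faster than polynomial, but we do
not claim that its exponent is optimal.
\end{remark}

\section{Proofs}\label{sec:proofs}

By Theorem~1.1 of \citet{zhang}, there is a Markov kernel $\tilde P$ on
$\X\times\X$ such that $\tilde P((x,y),\cdot)$ is a coupling of $\delta_xP$
and $\delta_yP$, and $\tilde P\psi(x,y)=W_\psi(\delta_xP,\delta_yP)$. We fix
such a kernel. We also use that a non-negative concave function $u$ on
$[0,\infty)^2$ is non-decreasing in each coordinate, and satisfies
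\begin{equation}\label{eq:homog}
(1\wedge t)\,u(\bm)\le u(t\bm)\le(1\vee t)\,u(\bm),\qquad t\ge0.
\end{equation}
In particular, $u(\bm)\le(1+|\bm|)\,u(1,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $\rho=\rho(r,u)$ and $\Psi=\psi^ru(\bV)^{1-r}$. Jensen's inequality gives
$\tilde P[u(\bV)]\le u(\bF)$. As in \citet{hms} and \citet[Lemma~3.3]{qh},
H\"older's inequality then gives
\[
\tilde P\Psi\le(\Gamma\psi)^ru(\bF)^{1-r}\le\rho\Psi.
\]
The first bound follows because $\bar\psi\le\Psi$. If $\psi\le a'u(\bV)$, then
$\psi\le(a')^{1-r}\Psi\le a'u(\bV)$, so $\tilde P^n\psi\le a'u(\bV)\rho^n$.
Integrate against $\mu\otimes\nu$ and apply Jensen's inequality again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix $x$. By gluing couplings, construct random variables $\xi_0,\xi_1,\dots$
such that $(\xi_k,\xi_{k+1})$ has law $(\delta_x\otimes\delta_xP)\tilde P^k$.
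Then $\xi_k\sim\delta_xP^k$ and $\E\Psi(\xi_k,\xi_{k+1})\le C_x\rho^k$, where
$C_x<\infty$ by $(B1)$. By the Borel--Cantelli lemma, almost surely every
positive power of $\Psi(\xi_k,\xi_{k+1})$ is summable in~$k$. Set
\[
\Delta=\Psi^{1/(pr)}=\varrho\cdot u(\bV)^{(1-r)/(pr)}\ge\varrho.
\]
It follows that $\xi_k$ converges almost surely to some $\xi$. Let $\varpi$ be
the law of~$\xi$.

We claim that, almost surely,
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\Delta(\xi_n,\xi)=0.
\end{equation}
This is clear if $V(\xi_n)$ has a bounded subsequence. Otherwise
$V(\xi_n)\to\infty$, so infinitely many $n$ satisfy
$V(\xi)\le V(\xi_n)=\min_{k\ge n}V(\xi_k)$. For such $n$ and all $k\ge n$, we
have $u(\bV(\xi_n,\xi))\le u(\bV(\xi_k,\xi_{k+1}))$. The triangle inequality
for $\varrho$ then gives
$\Delta(\xi_n,\xi)\le\sum_{k\ge n}\Delta(\xi_k,\xi_{k+1})$, which
proves~\eqref{eq:liminf}.

Let $\varphi$ be $1$-Lipschitz for $\bar\varrho$. Since
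$\bar\varrho^{\,p}\le\Psi$,
\begin{equation}\label{eq:lip}
|P^n\varphi(y)-P^n\varphi(y')|\le[\rho^n\Psi(y,y')]^{1/p}.
\end{equation}
Taking $n=1$ shows that $P\varphi(\xi_k)$ is almost surely Cauchy, and
\eqref{eq:liminf} identifies its limit as $P\varphi(\xi)$. By bounded
convergence,
\[
\varpi P\varphi=\lim_k\E P\varphi(\xi_k)=\lim_k\E\varphi(\xi_{k+1})
=\varpi\varphi.
\]
Hence $\varpi$ is stationary. By~\eqref{eq:lip},
$P^n\varphi(y)\to\varpi\varphi$ for every~$y$, which gives uniqueness. Finally,
Minkowski's inequality yields
$W_{\bar\psi}(\delta_xP^n,\varpi)^{1/p}\le\sum_{k\ge n}(C_x\rho^k)^{1/p}$. If
$\psi\le a'u(\bV)$, the same holds for $W_\psi$ with $(a')^{1-r}C_x$ in place
of~$C_x$.
\end{proof}

For part (iii), we first find a random path of pairs along which the product
of the contraction parameters is large, and then realize it by a Markov chain.
Assume the hypotheses of (iii). A \emph{plan} of length $n$ is a sequence
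$(Z_0,\dots,Z_{n-1})$ of random elements of $\X\times\X$, each with finitely
many values, such that
\[
\E[\bV(Z_{k+1})\mid Z_0,\dots,Z_k]\le\bF(Z_k),\qquad k<n-1,
\]
in each coordinate. Its \emph{gain} is $\Pi=\prod_{k<n}\Gamma(Z_k)$. It is
\emph{rooted} if $Z_0=(o,o)$. Since $V(o)=0$, a concatenation of independent
rooted plans is a rooted plan. The first step of the next proof is a
value-function construction of the kind used for sharp martingale inequalities
\citep{burkholder}.

\begin{lemma}\label{lem:plan}
If $0<\rho<\rho^\dagger$, there are rooted plans of arbitrarily large length
$N$ with $\Pb(\Pi\ge\rho^N)\ge\rho^N$.
\end{lemma}

\begin{proof}
For a rooted plan of length $n$, define
\[
\phi(r)=\frac{1-r}n\log\E\,\Pi^{r/(1-r)}\quad(0\le r<1),
\qquad \phi(1)=\frac1n\log\max\Pi.
\]
This function is continuous on $[0,1]$. It is convex, being a perspective of a
cumulant generating function. We first show that
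\begin{equation}\label{eq:supphi}
\sup_{\text{rooted plans}}\phi(r)\ge\log\rho^\dagger,\qquad r\in[0,1].
\end{equation}

Let $r\in(0,1)$ and $\theta=r/(1-r)$. If~\eqref{eq:supphi} fails at~$r$, there
are $0<\rho_1<\rho_2<\rho^\dagger$ such that
$\E\Pi^\theta\le\rho_1^{n(1+\theta)}$ for every $n$ and every rooted plan of
length~$n$. For $\bm\in[0,\infty)^2$, let $u_n(\bm)$ be the supremum of
$\E\Pi^\theta$ over all plans of length $n$ with $\E\bV(Z_0)\le\bm$, and let
$u_0=1$. The constant plan at $(o,o)$ always qualifies. A mixture of the laws
of two plans is the law of a plan, so $u_n$ is concave. Prefixing a
deterministic pair $z$ to a plan shows that
\[
\Gamma(z)^\theta u_n(\bF(z))\le u_{n+1}(\bV(z)),
\qquad
\Gamma(o,o)^\theta u_n(\bF(o,o))\le\rho_1^{(n+1)(1+\theta)}.
\]
Put $\lambda=\rho_2^{1+\theta}$ and $u=\sum_{n\ge0}\lambda^{-n}u_n$. By the
second inequality, $u$ is finite at $\bF(o,o)$. As $F(o)>0$, monotonicity
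and~\eqref{eq:homog} make $u$ finite everywhere, so $u\in\mathcal U$. By the
first inequality, $\Gamma^\theta u(\bF)\le\lambda u(\bV)$. Thus
$\rho(r,u)\le\rho_2$, a contradiction. At the endpoints, \eqref{eq:supphi}
follows from $\phi(0)=0$ and from $\phi(r)\le r\phi(1)$ with $r\uparrow1$.

Now fix $\rho'\in(\rho,\rho^\dagger)$. By~\eqref{eq:supphi} and compactness,
there are finitely many rooted plans with $\max_i\phi_i>\log\rho'$ on $[0,1]$.
The $\phi_i$ are convex, so the minimax theorem gives a convex combination
with $\min_r\sum_iw_i\phi_i(r)>\log\rho'$. We may take the $w_i$ rational.
Under independent concatenation, the functions $\phi$ are averaged with
weights proportional to the lengths. Hence there is a single rooted plan, of
some length~$n$, with $\phi\ge\log\rho'$ on $[0,1]$. For this plan,
\[
\inf_{\theta\ge0}\E\big[(\Pi/\rho'^{\,n})^\theta\big]\ge\rho'^{\,n}.
\]
The theorem of \citet{chernoff} states that, for iid variables $\zeta_i$ with
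finitely many values,
$\Pb(\zeta_1+\dots+\zeta_m\ge0)^{1/m}\to\inf_{\theta\ge0}\E e^{\theta\zeta_1}$.
Apply it to $\log(\Pi/\rho'^{\,n})$. For all large~$m$, the concatenation of
$m$ independent copies has the required property, with $N=mn$.
\end{proof}

A plan constrains only the pairs that it visits, while $(B2)$ must hold for
all pairs of states. The construction below handles the other pairs by random
restarts and a suitable ultrametric.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $0<\rho<\rho^\dagger$, take a plan from Lemma~\ref{lem:plan} with $N\ge2$,
and put $A=\{\Pi\ge\rho^N\}$. Define $\kappa=\rho^N/\Pb(A)$ on~$A$, and
$\kappa=\Pi$ off~$A$. Then
\[
0<\kappa\le1,\qquad\E\kappa\ge\rho^N,\qquad\E[\kappa/\Pi]\le2.
\]
A \emph{node} is a history $b=(z_0,\dots,z_k)$ of positive probability. Write
$|b|=k$ and $z(b)=z_k$. Let $b_0$ be the root. Nodes with $|b|=N-1$ are
\emph{leaves}, and $\kappa$ is a function of the leaf. For any other node, let
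$b^+$ be the random next node under the plan. Define
\[
D(b)=\E\Big[\kappa\prod_{j=|b|}^{N-1}\Gamma(Z_j)^{-1}\,\Big|\,b\Big]>0.
\]
Then $D(b_0)\le2$. Moreover, $\Gamma(z(b))D(b)$ equals $\kappa(b)$ at a leaf,
and $\E[D(b^+)\mid b]$ at any other node.

\emph{The chain.} Let $\X'$ consist of the pairs $(b,i)$, with $b$ a node and
$i\in\{1,2\}$, and one further state~$\partial$. Let $\iota(b,i)$ be the $i$th
coordinate of $z(b)$, and let $\iota(\partial)=o$. With probability $1-1/N$
the chain \emph{advances}: $(b,i)$ moves to $(b^+,i)$ if $b$ is not a leaf,
and all other states move to~$\partial$. With probability $1/N$ it
\emph{restarts}: it moves to $(b_0,1)$, except that from $(b,2)$ with $b$ a
leaf it moves instead to $(b_0,2)$ with probability $\kappa(b)$. Since
$V(o)=0$, the definition of a plan gives $P'(V\circ\iota)\le F\circ\iota$.

\emph{The metric.} Let $\gamma_0\in(0,1]$ be a lower bound for $\Gamma$ on
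$\iota(\X')\times\iota(\X')$, and let $D_*=\max_bD(b)$. Regard $\partial$ as
lying over its own node, of depth~$N$, and put $w(b)=D_*\gamma_0^{|b|-N}$. Let
$\varrho'((b,1),(b,2))=D(b)$, and let states over distinct nodes $b,b'$ be at
distance $w(b)\vee w(b')$. As $w\ge D_*$, this is an ultrametric.

\emph{Contraction.} Couple two copies so that they advance or restart
together. Suppose that they lie over distinct nodes, at distance~$R$. Then
$D_*\le\gamma_0R$. After a restart their distance is at most~$D_*$. An advance
multiplies each weight by~$\gamma_0$, except that $w(\partial)$ remains~$D_*$.
In both cases the new distance is at most $\gamma_0R$.

For the pair $(b,1),(b,2)$, use the same $b^+$ in both copies. The expected
new distance is $(1-1/N)\E[D(b^+)\mid b]$ if $b$ is not a leaf, and
$\kappa(b)D(b_0)/N\le\kappa(b)$ if it is. Both are at most
$\Gamma(z(b))D(b)$. With the symmetry of~$\Gamma$, this proves $(B2)$.
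Multiplying $\varrho'$ by a small constant preserves $(B2)$ and gives
$\varrho'\le a\wedge1$. Hence $P'$ is compatible.

\emph{The rate.} The state $(b_0,1)$ is accessible from every state, and
$x=(b_0,2)$ is not accessible from it. So there is a unique stationary
distribution~$\varpi'$, and $\varpi'(\{x\})=0$. By advancing $N-1$ times and
then restarting,
\[
(P')^N(x,\{x\})\ge(1-1/N)^{N-1}N^{-1}\E\kappa\ge\rho^N/(eN).
\]
Therefore $W_{\varrho'}(\delta_x(P')^{kN},\varpi')$ is at least
$[\rho^N/(eN)]^k$ times the smallest positive distance in~$\X'$, and
$\rho_*(P',\varrho')\ge\rho\,(eN)^{-1/N}$. Since $\rho<\rho^\dagger$ is
arbitrary and $N$ can be arbitrarily large, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:unbounded}]
Take $\rho_1$ strictly between $\rho(r,u)\vee\rho_\infty(r)$ and~$\rho$. Put
$\theta=r/(1-r)$ and $\lambda=\rho_1^{1+\theta}$. Then
$\Gamma^\theta u(\bF)\le\lambda u(\bV)$ everywhere, and
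$\Gamma^\theta|\bF|\le\lambda|\bV|$ when $|\bV|$ exceeds some~$M$. When
$|\bV|\le M$, we have $\Gamma^\theta\le\lambda u(M,M)$, so
$\Gamma^\theta|\bF|$ is at most a constant~$C$. For
$u'(\bm)=u(\bm)+\delta|\bm|$, it follows that
$\Gamma^\theta u'(\bF)\le(\lambda+C\delta)u'(\bV)$. Take $\delta\in(0,1]$
small and $a'=a/\delta$.

For the second statement, we may assume that $u$ is symmetric, because
replacing it by $u(v,w)+u(w,v)$ does not increase $\rho(r,u)$. Let
$\bV=(v,w)$ with $v\ge w$ and $v>0$, and put $\Lambda=|\bF|/|\bV|$. Since $f$
is concave and non-negative, $f(w)\le f(v)$ and $wf(v)\le vf(w)$. Thus
$|\bF|/2\le f(v)\le\Lambda v$, so $\bF$ lies on the segment from
$\Lambda(v,w)$ to $\Lambda(w,v)$. By concavity, symmetry
and~\eqref{eq:homog},
\[
u(\bF)\ge u(\Lambda\bV)\ge(1\wedge\Lambda)\,u(\bV).
\]
Hence $\Gamma^r\Lambda^{1-r}\le\rho(r,u)(1\vee\Lambda)^{1-r}$. Finally,
$\Lambda\le f(|\bV|/2)/(|\bV|/2)$, whose limit is at most one.
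\end{proof}

For the affine drift condition, define
\[
R_t(s)=\frac{1+t(\eta s+2L)}{1+ts}
=1-\frac{t(1-\eta)(s-s_*)}{1+ts}
=\eta+(1-\eta)\frac{1+ts_*}{1+ts}.
\]

\begin{lemma}\label{lem:bounded}
Suppose that $g_0:[0,\infty)\to\mathbb R$ is bounded above, and that
$g_0(s)\le\beta(s-s_*)-c$ with $\beta\ge0$. For each $\kappa<c$, there are
$\theta>0$ and $t\ge0$ such that $e^{\theta[g_0(s)+\kappa]}R_t(s)\le1$ for all
$s\ge0$.
\end{lemma}

\begin{proof}
If $\beta=0$, take $t=0$. Otherwise let $t=\theta\beta/(1-\eta)$. Since
$\log R_t\le R_t-1$, it suffices to have
$g_0(s)+\kappa\le\beta(s-s_*)/(1+ts)$. Choose $s_1\ge0$ with
$\beta(s_1-s_*)\ge\sup g_0+c$. For small~$\theta$, the right side is within
$c-\kappa$ of $\beta(s-s_*)$ on $[0,s_1]$. It is also non-decreasing in~$s$,
which covers $s>s_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:affine}]
Again take $u$ symmetric. Let $\bm_*=(s_*/2,s_*/2)$, so that
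$\bF=\eta\bV+(1-\eta)\bm_*$. Choose a symmetric affine function that
majorizes $u$ and agrees with it at~$\bm_*$. It is a positive multiple of
$1+t|\bm|$ for some $t\ge0$. By concavity,
\[
\frac{u(\bF)}{u(\bV)}\ge\eta+(1-\eta)\frac{u(\bm_*)}{u(\bV)}\ge R_t(|\bV|).
\]
This proves the first statement. Consequently, $\rho^\dagger<1$ if and only if
$\sup\Gamma^\theta R_t(|\bV|)<1$ for some $\theta>0$ and $t\ge0$. For bounded
$\Gamma$ satisfying $(B3^*)$, this follows from Lemma~\ref{lem:bounded} with
$\kappa=c/2$. The converse follows from $R_t\ge\eta$ and
\[
\log R_t(s)\ge(1-\eta)\log\frac{1+ts_*}{1+ts}
\ge-\frac{(1-\eta)t}{1+ts_*}\,(s-s_*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:standard}]
On $[0,\infty)$, take $V(x)=x$ and $F(x)=\eta x+L$. Let $\Gamma(x,y)=\gamma$
if $x+y<d$, and $\Gamma(x,y)=K$ otherwise. The compatible kernels are exactly
those in the corollary. By Theorem~\ref{thm:main} and
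Proposition~\ref{pro:unbounded}, it remains to compute~$\rho^\dagger$.

Since $R_t$ is non-increasing, for $e=(1,1+td)^\top$ we have
\[
\sup\Gamma^\theta R_t(|\bV|)=\gamma^\theta R_t(0)\vee K^\theta R_t(d)
=\max_{i=1,2}(M_\theta e)_i/e_i.
\]
The matrix $M_\theta$ is positive, so this is at least $\lambda_\theta$, with
equality at its Perron eigenvector. That eigenvector corresponds to some
$t\ge0$, because $M_\theta$ preserves the cone $\{0\le e_1\le e_2\}$.
Proposition~\ref{pro:affine} now gives the formula. Finally, $(B3^*)$ holds
exactly when some $\beta\ge0$ satisfies $\log\gamma<-\beta s_*$ and
$\log K<\beta(d-s_*)$. This is equivalent to~\eqref{eq:threshold}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A chain for which every additive weight fails}

Let $\X=\{1,2,3,4\}$, with $\varrho(1,4)=3$, $\varrho(2,3)=4$, and all other
distances equal to~$5$. Take $\psi=\varrho$ and
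\[
P=\frac14\begin{pmatrix}0&3&0&1\\0&1&1&2\\4&0&0&0\\0&0&3&1\end{pmatrix}.
\]
The ratio $W_\varrho(\delta_xP,\delta_yP)/\varrho(x,y)$ equals $1$ on the
pairs $\{1,4\}$ and $\{2,3\}$, and is at most $9/10$ on the others.
For~\eqref{eq:qh} to be less than one, we would therefore need
\[
PV(1)+PV(4)<V(1)+V(4),\qquad PV(2)+PV(3)<V(2)+V(3).
\]
No function $V$ satisfies both, because $P$ is doubly stochastic.

Now let $\Gamma$ equal $1$ on those two pairs and $9/10$ elsewhere. Take
$V=(0,1,1,5)$, so that $F=PV=(2,3,0,2)$, and let
\[
u(v,w)=1+\min\{3v+w,\ v+3w,\ (10+v+w)/3\}.
\]
The ratio $u(\bF)/u(\bV)$ is $17/18$ on $\{1,4\}$ and $4/5$ on $\{2,3\}$.
Hence $\rho(r,u)<1$ for $r$ close to one, and Theorem~\ref{thm:main} applies.

\subsection{A nonlinear recursion with autoregressive coefficients}

On $\X=\mathbb R\times[-1,1]$, consider
\[
A_{n+1}=\eta A_n+\zeta_n,\qquad Y_{n+1}=\sin(A_nY_n+\zeta_n'),
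\]
where $\eta\in(0,1)$ and the pairs $(\zeta_n,\zeta_n')$ are iid. Suppose that
$L=\E|\zeta_0|$ satisfies $0<L<(1-\eta)^2$. No higher moment and no density is
assumed. Choose $\gamma$ with $\eta<\gamma<1-L/(1-\eta)$, and set
\[
\varrho(x,x')=\frac{|x_1-x_1'|}{\gamma-\eta}+|x_2-x_2'|,\qquad V(x)=|x_1|.
\]
Then $(A1)$ holds. Use common noise and the inequality
$|x_1x_2-x_1'x_2'|\le|x_1-x_1'|+(|x_1|\wedge|x_1'|)|x_2-x_2'|$. This shows
that the chain is in $\mathcal M_g$ with $g(s)=\log(\gamma+s/2)$. Here
$\Gamma$ is unbounded, so these conditions yield no geometric bound. However,
$g$ is concave, so $c=-\log[\gamma+L/(1-\eta)]>0$. By
Theorems~\ref{thm:poly} and~\ref{thm:profile}, there is a unique stationary
distribution, and
\[
W_{\bar\varrho}(\delta_xP^n,\varpi)\le
\exp\Big\{-(1-o(1))\sqrt{2cn\log(1/\eta)}\Big\}.
\]

\bigskip
\noindent{\bf\Large Appendix}
\appendix

\section{Upper Bounds for Unbounded Contraction Parameters}\label{app:upper}

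Assume $(A1)$ and $(B2)$ with $\psi=\varrho$ and $\Gamma=e^{g(|\bV|)}$. Run
$(X_k,Y_k)$ with kernel $\tilde P$ from $\mu\otimes\nu$, where
$s_0=\mu V+\nu V<\infty$, and let $(\cF_k)$ be its filtration. Put
$S_k=V(X_k)+V(Y_k)$ and $D_k=\varrho(X_k,Y_k)$. Then $\E S_k\le s_0+s_*$.
For fixed~$n$, let $G_j=\sum_{j\le k<n}g(S_k)$. By $(B2)$,
$\E[D_ne^{-G_j}]\le\E D_j\le a(1+s_0+s_*)$. Thus, for every $\ell>0$,
\begin{equation}\label{eq:reduce}
W_{\bar\varrho}(\mu P^n,\nu P^n)\le an(1+s_0+s_*)e^{-\ell}
+\Pb(G_j>-\ell\text{ for all }j<n).
\end{equation}
We estimate the last probability by cutting the path into excursions. This is
a standard approach to unbounded additive functionals; see, e.g.,
\citet{ab}.

Fix $d>s_*$, and let $\lambda=\eta+2L/d<1$ and
$\sigma(j)=\inf\{k\ge j:S_k\le d\}$. We have
$\E[S_{k+1}\mid\cF_k]\le\lambda(S_k\vee d)$, so
\begin{equation}\label{eq:super}
\lambda^{-k}S_{j+k}1\{j+k\le\sigma(j)\},\qquad k\ge0,
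\end{equation}
is a non-negative supermartingale. In particular, for integers $\ell\ge1$,
\begin{equation}\label{eq:return}
\Pb(\sigma(j)>j+\ell)\le\frac{s_0+s_*}d\lambda^\ell,
\qquad
\E\Big[\sum_{j\le k<\sigma(j)}S_k\,\Big|\,\cF_j\Big]\le\frac{S_j}{1-\lambda}.
\end{equation}

\begin{lemma}\label{lem:jump}
Let $B\ge1$ be an integer, $h\ge0$ a measurable function, $\kappa>0$ and
$\omega\in(0,1)$. Put $\tau_i=\sigma(iB)$ and
$\zeta_i=\sum_{\tau_i\le k<\tau_{i+1}}h(S_k)$. Let $\chi$ be continuous,
increasing and concave on $[0,\infty)$, with $\chi(0)=0$ and right
derivative~$\chi'$. Suppose that
\begin{equation}\label{eq:mgf}
\E\big[e^{\chi(t+\zeta_i)-\chi(t)}\mid\cF_{\tau_i}\big]
\le1+\omega\kappa B\chi'(t),\qquad t>0,\ i\ge0.
\end{equation}
Then, for integers $n,\ell\ge1$ and $C_0=2\kappa B+\kappa+2$, the event
\[
\mathcal E=\Big\{\sum_{j\le k<n}h(S_k)\ge\kappa(n-j)-2\ell
\text{ for all }j<n\Big\}
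\]
satisfies
\[
\Pb(\mathcal E)\le(n+1)\frac{s_0+s_*}d\lambda^\ell
+\exp\{\chi(C_0\ell)-(1-\omega)\chi(\kappa n)\}.
\]
\end{lemma}

\begin{proof}
Let $I=\lceil n/B\rceil$. By~\eqref{eq:return}, the first term bounds the
probability that $\tau_i>iB+\ell$ for some $i\le I$. Suppose that this does
not happen and that $\mathcal E$ occurs. As $\tau_I\ge n>(I-1)B$, for
$0\le i\le I$ we have
\[
U_i:=C_0\ell+\sum_{i\le j<I}\zeta_j
\ge C_0\ell+\kappa(n-\tau_i)-2\ell\ge\kappa B(I-i+1)=:t_i.
\]
Increments of a concave function decrease, so
\[
\chi(t_0)-\chi(C_0\ell)\le\sum_{i<I}[\chi(U_{i+1}+\zeta_i)-\chi(U_{i+1})]
\le\sum_{i<I}[\chi(t_{i+1}+\zeta_i)-\chi(t_{i+1})].
\]
By~\eqref{eq:mgf} and successive conditioning, the exponential of the last sum
has mean at most
\[
\exp\Big\{\omega\sum_{j=1}^I\kappa B\chi'(\kappa Bj)\Big\}
\le\exp\{\omega\chi(t_0)\}.
\]
Apply Markov's inequality and use $t_0\ge\kappa n$.
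\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take $\kappa=c+\beta s_*$, $h(s)=\beta s$, $g=h-\kappa$, $d=2s_*$ and
$\chi(t)=\log(1+t)$. Then~\eqref{eq:mgf} reads
$\E[\zeta_i\mid\cF_{\tau_i}]\le\omega\kappa B$. If $\tau_i\ge(i+1)B$, then
$\zeta_i=0$. Otherwise, split the sum at time $(i+1)B$, and use
$S_{\tau_i}\le d$, the drift condition and~\eqref{eq:return} to get
\[
\E[\zeta_i\mid\cF_{\tau_i}]\le
\beta\Big(Bs_*+\frac d{1-\eta}+\frac d{1-\lambda}\Big).
\]
Choose $\omega\in(\beta s_*/\kappa,1-q)$, and then $B$ so large
that~\eqref{eq:mgf} holds. The event in~\eqref{eq:reduce} is contained
in~$\mathcal E$. Taking $\ell=\lceil A\log(n+1)\rceil$ with $A$ large gives
\begin{equation}\label{eq:poly}
W_{\bar\varrho}(\mu P^n,\nu P^n)\le C(1+\mu V+\nu V)\,n^{-q}.
\end{equation}

Apply this with $\mu=\delta_x$ and $\nu=\delta_xP^m$, noting that
$P^mV(x)\le V(x)+s_*/2$. The sequence $(\delta_xP^n)$ is Cauchy for the
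complete metric $W_{\bar\varrho}$. Its limit $\varpi$ does not depend on~$x$,
again by~\eqref{eq:poly}, so there is no other candidate for a stationary
distribution. Let $(\xi_n,\xi_n')$ be an optimal coupling of $\delta_xP^n$
and~$\varpi$. Then $\varrho(\xi_n,\xi_n')\to0$ in probability, while
$V(\xi_n)+V(\xi_n')$, and hence $\Gamma(\xi_n,\xi_n')$, is tight. Therefore
\[
W_{\bar\varrho}(\delta_xP^{n+1},\varpi P)\le
\E\big[1\wedge\Gamma(\xi_n,\xi_n')\varrho(\xi_n,\xi_n')\big]\to0,
\]
and $\varpi P=\varpi$. Finally,
$\varpi(V\wedge M)\le\int[M\wedge(\eta^nV+s_*/2)]\,\mathrm d\varpi$. Letting
$n\to\infty$ and then $M\to\infty$ gives $\varpi V\le s_*/2$. Take
$\nu=\varpi$ in~\eqref{eq:poly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}(iii)]
The function $H$ is convex, with $H(t)/t\to\infty$ and
$t^{-1}\log H(t)\to\alpha$. Thus $H^{-1}$ is concave, $H^{-1}(t)=o(t)$, and
$H^{-1}(t)/\log t\to1/\alpha\in(1,\infty]$. In particular, $m_n\ge\log n$ for
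large~$n$.

Take $\mu=\delta_x$ and $\nu=\varpi$. Fix $\eps\in(0,c\wedge1)$ with
$(1+\eps)^2\alpha\le1$, and put $\kappa=c-\eps$. Choose $d>s_*\vee1$ so large
that $g(d)\ge0$ and $\log(1/\eta)\le(1+\eps)\log(1/\lambda)$. For $M>d$, to be
chosen, write $g=g_0+h$ with $g_0=g\wedge g(M)$. Lemma~\ref{lem:bounded} and
the drift condition give $\theta>0$ and $t\ge0$ such that
\[
\E\exp\Big\{\theta\sum_{j\le k<n}[g_0(S_k)+\kappa]\Big\}\le1+t(s_0+s_*),
\qquad j<n.
\]
By Markov's inequality, the probability in~\eqref{eq:reduce} is at most
$\Pb(\mathcal E)+O(ne^{-\theta\ell})$.

We verify~\eqref{eq:mgf} with $B=1$ and $\omega=\eps$. If $\tau_i>i$, then
$\zeta_i=0$. If $\tau_i=i$, define $T$ by
\[
e^T=\sup_{k\ge1}\lambda^{-k}S_{i+k}1\{i+k\le\sigma(i+1)\}.
\]
The maximal inequality for~\eqref{eq:super} gives
$\Pb(T>w\mid\cF_i)\le de^{-w}$. We have $\zeta_i=0$ unless $e^T>M$, in which
case comparison with an integral gives
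\[
\zeta_i\le\sum_{k\ge1:\ e^T\lambda^k>1}[g(e^T\lambda^k)\vee1]\le(1+\eps)H(T).
\]
By the concavity of $H^{-1}$, it follows that
\[
\Pb(\zeta_i>y\mid\cF_{\tau_i})\le Q_M(y):=
d\min\big\{M^{-1},\,e^{-H^{-1}(y)/(1+\eps)}\big\},\qquad y>0.
\]
If $\alpha=0$, let $\chi=H^{-1}/(1+\eps)^2$ and $J(y)=e^{\chi(y)}$. If
$\alpha>0$, let $q=1/[\alpha(1+\eps)^2]\ge1$, $\chi(y)=q\log(1+y)$ and
$J(y)=(1+y)^{q-1}$. In both cases $\chi\sim H^{-1}/(1+\eps)^2$ at infinity,
$J(y)e^{-H^{-1}(y)/(1+\eps)}$ is integrable, and
\[
\chi'(t+y)\,e^{\chi(t+y)-\chi(t)}\le\chi'(t)J(y),\qquad t,y>0.
\]
So the left side of~\eqref{eq:mgf} is at most
$1+\chi'(t)\int_0^\infty J(y)Q_M(y)\,\mathrm dy$. By dominated convergence,
the integral is below $\eps\kappa$ for large~$M$.

Now take $\ell=\lceil Am_n\rceil$, with $A$ so large that $ne^{-\ell}$,
$ne^{-\theta\ell}$ and $n\lambda^\ell$ are all $O(e^{-m_n})$. We have
$\chi(C_0\ell)=o(m_n)$ and $H^{-1}(\kappa n)\ge(\kappa/c)m_n$.
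Lemma~\ref{lem:jump} and~\eqref{eq:reduce} give
\[
\limsup_{n\to\infty}\frac{\log W_{\bar\varrho}(\delta_xP^n,\varpi)}{m_n}
\le-\frac{(1-\eps)(c-\eps)}{(1+\eps)^2c}.
\]
Let $\eps\downarrow0$.
\end{proof}

\section{Slow Chains Outside the Geometric Range}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:profile}(i) and (ii)]
Put $c'=0$ in case (i), and $c'=c+\eps$ in case (ii). The value $\hat g(s)$ is
the supremum of $\E g(\xi)$ over finitely valued $\xi\ge0$ with mean~$s$. On
$(0,\infty)$, $\hat g$ is either continuous or identically infinite. So there
is such a $\xi$ with $\E\xi<s_*$ and $\E g(\xi)>-c'$.

\emph{A driving chain.} Each state $b$ of this chain has a level $s(b)$. The
\emph{low} states are the pairs $(s,k)$, of level~$s$, where $s$ is a value of
$\xi$ and $0\le k<N$, together with a state $\partial$ of level~$0$. We
identify every $(s,N)$ with~$\partial$. In case (ii) there are also
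\emph{high} states $[j]$, $j\ge1$, of level $d\eta^{-j}$, where $d\ge1$ and
$g(d/2)\ge1$. The state $[j]$ moves to $[j-1]$, with $[0]=\partial$.

With probability~$\eta$, a low state \emph{ages}: $(s,k)$ moves to $(s,k+1)$,
and $\partial$ stays put. Otherwise it is \emph{refreshed}: it moves to
$(\xi,0)$, with a new copy of~$\xi$, with probability $1-\delta$, and to $[j]$
with probability $\delta\pi_j$. Here $(\pi_j)$ is the probability vector
proportional to $\eta^jj^{-2}$. We take $\delta=0$ in case (i), and $\delta>0$
in case (ii).

For small~$\delta$, the mean level after a refresh is at most~$s_*$. Hence
$\E[s(b_{n+1})\mid b_n]\le\eta s(b_n)+2L$. The chain is irreducible and
aperiodic, and regenerates at refreshes with finite mean cycle length. Its
stationary law gives mass $O(\delta)$ to the high states, and the stationary
law of its level tends in total variation to that of $\xi$ as $\delta\to0$ and
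$N\to\infty$. Since $g\ge g(0)$, we can fix $\delta$ and $N$ so that the high
states have mass below $1/4$ and the stationary mean $\bar g$ of $g(s(b))$
exceeds~$-c'$. This mean is finite, because in case (ii) $g$ grows at most
linearly.

\emph{The chain in $\mathcal M_g$.} Adjoin a coordinate $y\in[0,1]$ with
\[
y_{n+1}=1\wedge\big(e^{g(s(b_n))}y_n\big),
\]
and let $V(b,y)=s(b)/2$. Put $\gamma_0=1\wedge e^{g(0)}$,
$w(s,k)=\gamma_0^{k-N}$, $w(\partial)=1$, and $w([j])=\gamma_0^{-N}$ for
$j\ge1$. Let the distance between $(b,y)$ and $(b',y')$ be $|y-y'|$ if $b=b'$,
and $w(b)\vee w(b')$ otherwise. This is a bounded Polish metric, and $(A1)$
holds.

To check $(B2)$, consider three cases. If $b=b'$, use the same move of the
driving chain; the distance is multiplied by at most $e^{g(s(b))}=\Gamma$. If
$b\ne b'$ and one of them is high, then $\Gamma\ge1$ and the distance already
equals the diameter. If $b\ne b'$ are both low, let them age together or be
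refreshed to the same state; the distance is multiplied by at most
$\gamma_0\le\Gamma$. So the chain belongs to $\mathcal M_g$. It has a
stationary distribution concentrated on $\{y=0\}$.

\emph{Case (i).} Take a two-sided stationary driving chain and, following
\citet{loynes}, set
\[
y_n=\exp\Big\{\inf_{j\le n}\sum_{j\le k<n}g(s(b_k))\Big\}.
\]
This solves the recursion. It is almost surely positive by the ergodic
theorem, since $\bar g>0$. The law of $(b_0,y_0)$ is a second stationary
distribution.

\emph{Case (ii).} By Theorem~\ref{thm:poly}, $\varpi$ is unique, so it is
concentrated on $\{y=0\}$. Start from $x=(\partial,1)$. The coordinate $y$ is
$1$-Lipschitz for $\bar\varrho$, so
$W_{\bar\varrho}(\delta_xP^n,\varpi)\ge\E y_n$. Also,
$\log y_n=\min_{0\le j\le n}\sum_{j\le k<n}g(s(b_k))$. By the ergodic theorem,
almost surely $y_n\ge e^{-(c+2\eps)n}$ for all large~$n$. Let
\[
j_n=\left\lceil\frac{H^{-1}((c+2\eps)n)}{\log(1/\eta)}\right\rceil=o(n).
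\]
For large~$n$, with probability at least $1/2$, the state $b_{n-j_n-1}$ is low
and $y_{n-j_n}\ge e^{-(c+2\eps)n}$. This event is determined by time
$n-j_n-1$. Given it, $b_{n-j_n}=[j_n]$ with probability
$(1-\eta)\delta\pi_{j_n}$. The descent that follows forces $y_n=1$, because
all its multipliers exceed one and
\[
\sum_{i=1}^{j_n}g(d\eta^{-i})\ge H\big(j_n\log(1/\eta)\big)\ge(c+2\eps)n.
\]
Thus $\E y_n\ge(1-\eta)\delta\pi_{j_n}/2$. By the concavity of $H^{-1}$,
$\log\pi_{j_n}\ge-(1+2\eps/c+o(1))\,m_n$. Since $\eps$ is arbitrary, (ii)
follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Adamczak and Bednorz(2012)]{ab}
Adamczak, R. and Bednorz, W. (2012). Exponential concentration inequalities
for additive functionals of Markov chains. arXiv:1201.3569.

\bibitem[Brown and Khare(2026)]{bk}
Brown, A. and Khare, K. (2026). Hyper-V uniform ergodicity of Markov chains.
arXiv:2608.12738.

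\bibitem[Burkholder(1984)]{burkholder}
Burkholder, D.~L. (1984). Boundary value problems and sharp inequalities for
martingale transforms. \emph{Ann. Probab.} \textbf{12} 647--702.

\bibitem[Butkovsky(2014)]{butkovsky}
Butkovsky, O. (2014). Subgeometric rates of convergence of Markov processes in
the Wasserstein metric. \emph{Ann. Appl. Probab.} \textbf{24} 526--552.

\bibitem[Chernoff(1952)]{chernoff}
Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a
hypothesis based on the sum of observations. \emph{Ann. Math. Statist.}
\textbf{23} 493--507.

\bibitem[Del Moral and Gerber(2025)]{dg}
Del Moral, P. and Gerber, M. (2025). On the Kantorovich contraction of Markov
semigroups. arXiv:2511.08111.

\bibitem[Diaconis and Freedman(1999)]{df}
Diaconis, P. and Freedman, D. (1999). Iterated random functions.
\emph{SIAM Rev.} \textbf{41} 45--76.

\bibitem[Douc et~al.(2018)]{douc}
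Douc, R., Moulines, E., Priouret, P. and Soulier, P. (2018).
\emph{Markov Chains}. Springer.

\bibitem[Durmus and Moulines(2015)]{dm}
Durmus, A. and Moulines, E. (2015). Quantitative bounds of convergence for
geometrically ergodic Markov chain in the Wasserstein distance with
application to the Metropolis adjusted Langevin algorithm.
\emph{Stat. Comput.} \textbf{25} 5--19.

\bibitem[Hairer and Mattingly(2011)]{hm}
Hairer, M. and Mattingly, J.~C. (2011). Yet another look at Harris' ergodic
theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random
Fields and Applications VI} 109--117. Birkh\"auser.

\bibitem[Hairer et~al.(2011)]{hms}
Hairer, M., Mattingly, J.~C. and Scheutzow, M. (2011). Asymptotic coupling and
a general form of Harris' theorem with applications to stochastic delay
equations. \emph{Probab. Theory Related Fields} \textbf{149} 223--259.

\bibitem[Loynes(1962)]{loynes}
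Loynes, R.~M. (1962). The stability of a queue with non-independent
inter-arrival and service times. \emph{Proc. Cambridge Philos. Soc.}
\textbf{58} 497--520.

\bibitem[Qin and Hobert(2019)]{qh}
Qin, Q. and Hobert, J.~P. (2019). Geometric convergence bounds for Markov
chains in Wasserstein distance based on generalized drift and contraction
conditions. arXiv:1902.02964.

\bibitem[Qin and Hobert(2021)]{qhlim}
Qin, Q. and Hobert, J.~P. (2021). On the limitations of single-step drift and
minorization in Markov chain convergence analysis. \emph{Ann. Appl. Probab.}
\textbf{31} 1633--1659.

\bibitem[Qu et~al.(2023)]{qbg}
Qu, Y., Blanchet, J. and Glynn, P. (2023). Computable bounds on convergence of
Markov chains in Wasserstein distance via contractive drift. arXiv:2308.10341.

\bibitem[Steinsaltz(1999)]{steinsaltz}
Steinsaltz, D. (1999). Locally contractive iterated function systems.
\emph{Ann. Probab.} \textbf{27} 1952--1979.

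\bibitem[Zhang(2000)]{zhang}
Zhang, S. (2000). Existence and application of optimal Markovian coupling with
respect to non-negative lower semi-continuous functions.
\emph{Acta Math. Sin. (Engl. Ser.)} \textbf{16} 261--270.

\end{thebibliography}
\end{document}
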